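\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\proof}{\noindent {\bf Proof}:\ }
\def\qed{{\hspace*{0mm}\hfill $\Box$\vspace{3mm}}}
\def\gs{\sigma}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Two-person Positive Shortest Path Games Have
Terminal Nash Equilibria: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boros, Elbassioni, Gurvich, and Vyalyi showed that a finite two-person
shortest path game with positive local costs always has a Nash
equilibrium in pure stationary strategies, and that one can be found in
polynomial time. We prove this theorem by a short, self-contained
induction on the number of positions. Each step raises the costs of some
moves into the terminal and then contracts one such move. No zero-sum
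game is solved, no potentials are used, and it does not matter whether
a player can keep the play away from the terminals.

The induction gives more than the original theorem: whenever a terminal
is reachable from the initial position, the equilibrium play ends in a
terminal. This proves the bi-shortest path conjecture, which those
authors left open.
\end{abstract}

\section{Introduction}

\subsection{Shortest Path Games and Nash Equilibria}

Consider a finite digraph $G=(V,E)$, with loops and parallel arcs
allowed. Its vertices are \emph{positions} and its arcs are
\emph{moves}. The positions without outgoing arcs are the
\emph{terminals}. The others are divided into sets $V_1$ and $V_2$, and
player $i\in\{1,2\}$ owns the positions of $V_i$ and the moves leaving
them. Each move $e$ has a \emph{local cost} $r_i(e)>0$ for each player
$i$. These data and an initial position $s$ form a finite positive
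two-person \emph{shortest path (SP) game} $\Gamma$. All paths below are
directed and simple, and we write $R_i(p)=\sum_{e\in p}r_i(e)$.

A (pure stationary) \emph{strategy} $\gs_i$ of player $i$ selects one
move $\gs_i(v)$ out of each position $v\in V_i$. A \emph{situation} is
a pair $(\gs_1,\gs_2)$, and its \emph{play} is the walk from $s$ along
the selected moves. The play is either a path $p$ to a terminal, for
which player $i$ pays $R_i(p)$, or it runs into a cycle, and then both
players pay $+\infty$. A situation is a \emph{Nash equilibrium} (NE) if
neither player can pay less by changing only their own strategy. A NE
is \emph{terminal} if its play ends in a terminal.

We prove the following statement.

\begin{theorem}\label{t-main}
A finite positive two-person SP game always has a NE. If a terminal is
reachable from $s$, then it has a terminal NE. In both cases such an
equilibrium can be found in polynomial time, with $O(|V||E|)$
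operations.
\end{theorem}

Existence and polynomial-time computability form the main theorem of
Boros, Elbassioni, Gurvich, and Vyalyi \cite[Theorem~1]{BEGV24}. Their
proof yields a terminal NE unless each player has a strategy that cuts
all terminals off from $s$. The second sentence of
Theorem~\ref{t-main} is their Conjecture~2. It was known for symmetric
digraphs, with any number of players \cite{BFGV23}. On general
digraphs, three players may have no NE at all \cite{GO14}.

\subsection{The Bi-shortest Path Conjecture}

Let $G(\gs_i)$ be the digraph obtained from $G$ by deleting the moves
of player $i$ that $\gs_i$ does not select. The terminal plays that
player $i$ can produce against $\gs_{3-i}$ are exactly the paths from
$s$ to a terminal in $G(\gs_{3-i})$. This gives the test for
equilibrium that we use throughout.
\begin{itemize}
\item[(E)] A situation $(\gs_1,\gs_2)$ with a terminal play $p$ is a NE
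if and only if, for $i=1,2$, the path $p$ is $r_i$-shortest among the
paths from $s$ to a terminal in $G(\gs_{3-i})$.
\end{itemize}
Let $P_i$ consist of the paths that are $r_i$-shortest in this sense
for at least one strategy $\gs_{3-i}$. The play of a terminal NE
belongs to both $P_1$ and $P_2$, so Theorem~\ref{t-main} settles the
bi-shortest path conjecture \cite{BEGV24,Gur21}.

\begin{corollary}
If a terminal is reachable from $s$, then some path lies in
$P_1\cap P_2$.
\end{corollary}

\subsection{Relation to Earlier Proofs}

The proof in \cite{BEGV24}, the only earlier one known to us, first
solves an auxiliary zero-sum game by the extension of Dijkstra's
algorithm from \cite{KGZ06,KBBEGRZ08}. It then separates the positions
of finite and infinite value, transforms the costs on the former by a
potential, and builds the equilibrium from an optimal strategy, a best
response, and punishing moves. The case in which both players can cut
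off the terminals is treated separately, by a cyclic equilibrium.

Our proof replaces all of this by two elementary reductions and relies
on no outside result. Several ideas in it are old. Working backwards by
settling a cheapest move into the terminal is the step of Dijkstra's
algorithm \cite{Dij59} and of its game versions
\cite{KGZ06,KBBEGRZ08}; Lemma~\ref{l-contract} is this step. Changing
moves off the play to deter the opponent, and comparing two paths by
cancelling their common arcs, both occur in \cite{BEGV24}. The
ingredient that we believe to be new is Lemma~\ref{l-raise}. It permits
us to overstate a player's costs on the opponent's moves into the
terminal. Either player's cheapest move into the terminal can then be
settled, so the induction may switch players at every step and never
gets stuck.

We do not improve on the running time of the Dijkstra-based algorithm
of \cite{BEGV24}, nor do we revisit the extensions given there to
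infinite digraphs and interdiction games.

\subsection{Simplifying Assumptions}

If $s$ is a terminal, or if no terminal is reachable from $s$, then
every situation is a NE; a graph search detects this. Otherwise we
merge the terminals, which changes no costs. We may therefore assume
the following.
\begin{itemize}
\item[(A)] There is a single terminal $t\ne s$, and $G$ has an
$(s,t)$-path.
\end{itemize}

\paragraph{Notation.} An \emph{exit} is a move into $t$. The part of a
path $q$ from $u$ to $w$ is denoted by $q[u,w]$.

\medskip

Section~\ref{s-proof} gives the two reductions and then the induction.

\section{Proof of Theorem~\ref{t-main}}\label{s-proof}

Let $e=(u,t)$ be an exit with $u\ne s$. To \emph{contract} $e$, delete
all moves leaving $u$, redirect every remaining move $f$ that enters
$u$ to $t$ with the new costs $r_i(f)+r_i(e)$ for $i=1,2$, and delete
$u$. The resulting positive game $\Gamma/e$ is simply $\Gamma$ with the
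move at $u$ fixed to be $e$. It satisfies (A), since an $(s,t)$-path
through $u$ can be finished by $e$.

\begin{lemma}\label{l-contract}
Suppose that an exit $e=(u,t)$ of player $i$ is an $r_i$-shortest
$(u,t)$-path. If $u=s$, then every situation that selects $e$ is a
terminal NE of $\Gamma$. If $u\ne s$, then every terminal NE of
$\Gamma/e$, extended by the move $e$ at $u$, is a terminal NE of
$\Gamma$.
\end{lemma}

\proof
If $u=s$, the play is $e$; player $i$ cannot beat it, and the opponent
cannot change it. Let $u\ne s$. The only deviations not available in
$\Gamma/e$ are those in which player $i$ leaves $u$ by another move. If
such a deviation gives an $(s,t)$-path $q$ through $u$, then $q[s,u]$
followed by $e$ is available to player $i$ in $\Gamma/e$, and its
$r_i$-cost is at most $R_i(q)$. So $q$ is no improvement.
\qed

A player's own cheapest exit need not be a shortest path, because the
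opponent may own cheaper ones. The next lemma removes this obstacle.
The point is that the opponent can withdraw every such exit that is not
on the play.

\begin{lemma}\label{l-raise}
Suppose that every position of player $2$ has a move that is not an
exit, and that every exit of player $1$ has $r_1$-cost at least $c$.
Call an exit \emph{cheap} if its $r_1$-cost is less than $c$, and let
$\Gamma'$ be obtained from $\Gamma$ by raising the $r_1$-cost of each
cheap exit to $c$. If $\Gamma'$ has a terminal NE, then so does
$\Gamma$.
\end{lemma}

\proof
Let $(\gs_1,\gs_2)$ be a terminal NE of $\Gamma'$ with play $p$, and
let $R_1'$ denote the cost for player $1$ in $\Gamma'$. Let $W$ be the
set of positions outside $p$ at which $\gs_2$ selects a cheap exit.
Change $\gs_2$ to a strategy $\tau$ by selecting a non-exit at each
position of $W$. We show that $(\gs_1,\tau)$ is a NE of $\Gamma$. Its
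play is still $p$, and player $2$ cannot improve, as neither $\gs_1$
nor $r_2$ has changed. By (E), it remains to prove $R_1(p)\le R_1(q)$
for every $(s,t)$-path $q$ in $G(\tau)$.

First,
\begin{equation}\label{e-1}
R_1'(p)\le R_1'(q).
\end{equation}
If $q$ avoids $W$, then it lies in $G(\gs_2)$ and (E) applies.
Otherwise, let $w$ be the first position of $q$ in $W$. The path
$q[s,w]$ followed by the exit $\gs_2(w)$ lies in $G(\gs_2)$, so
\[
R_1'(p)\le R_1'(q[s,w])+c\le R_1'(q).
\]
The last inequality holds because $q[w,t]$ ends with an exit, and in
$\Gamma'$ every exit costs player $1$ at least $c$.

Second, all cheap exits belong to player $2$, and $\tau$ selects none
outside $p$. Thus any arc of $q$ whose cost was raised is also an arc
of $p$, and hence
\begin{equation}\label{e-2}
R_1'(p)-R_1(p)\ge R_1'(q)-R_1(q).
\end{equation}
Subtracting \eqref{e-2} from \eqref{e-1} gives $R_1(p)\le R_1(q)$.
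\qed

\paragraph{Proof of Theorem~\ref{t-main}.}
We show by induction on $|V|$ that a game satisfying (A) has a terminal
NE. By Lemma~\ref{l-contract} and the induction hypothesis, this is
true of every game with an exit $(u,t)$ that is a shortest $(u,t)$-path
for its owner. (When $|V|=2$ we have $u=s$, and the induction
hypothesis is not needed.)

If all moves out of some non-terminal position are exits, then the one
that is cheapest for its owner is such an exit, and we are done.

Otherwise, every non-terminal position has a move that is not an exit.
By (A) an exit exists; name the players so that player $1$ owns one.
Let $e=(u,t)$ be an $r_1$-cheapest exit among those of player $1$, and
form the game $\Gamma'$ of Lemma~\ref{l-raise} with $c=r_1(e)$. In
$\Gamma'$ every exit costs player $1$ at least $c$, and $e$ costs
exactly $c$, so $e$ is a shortest $(u,t)$-path for its owner. Hence
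$\Gamma'$ has a terminal NE, and by Lemma~\ref{l-raise} so does
$\Gamma$.

This induction is an algorithm with fewer than $|V|$ nested calls. In
each call, choosing $e$, raising costs, contracting, and passing from
$\gs_2$ to $\tau$ take $O(|E|)$ operations. Non-exits keep their input
costs. The cost of an exit is only ever copied from another exit or
obtained by adding an input cost to the cost of an exit. After $k$
contractions, every cost is therefore a sum of at most $k+1$ input
costs, so for rational input all numbers have polynomial size.
\qed

\begin{remark}
The proof uses only that local costs are nonnegative and that a cyclic
play costs $+\infty$ for both players. Theorem~\ref{t-main} thus
remains true with zero local costs, provided that cyclic plays are
still charged $+\infty$. The restriction to two players enters in
Lemma~\ref{l-raise}: replacing $\gs_2$ by $\tau$ could open a
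profitable path for a third player.
\end{remark}

\end{document}
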